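\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CXY}{\C[X_n,Y_n]}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Remark}

\begin{document}

\title[Hollow Garsia-Haiman modules]{A Short Proof of the Character
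  Formula for Hollow Garsia-Haiman Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  E.~Allen, M.~Cox and G.~Warrington found the graded character, a
  bitableau basis and the defining ideal of every Garsia-Haiman module
  of hollow type.  All three results are given a short proof, in which
  the linear independence of derivatives comes from a dimension count.
  The character formula extends to every subset of a hook that
  contains the corner cell.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CXY$ be the ring of polynomials in $X_n=\{x_1,\ldots,x_n\}$ and
$Y_n=\{y_1,\ldots,y_n\}$, on which $S_n$ acts by $\sigma
x_j=x_{\sigma(j)}$ and $\sigma y_j=y_{\sigma(j)}$.  The lattice
diagrams in this paper lie on the two coordinate axes, so we name
their cells by integers: for $r\ge 0$, the cell $(r,0)$ is called $r$
and the cell $(0,r)$ is called $-r$.  Accordingly, set $z_j^{r}=x_j^r$
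and $z_j^{-r}=y_j^r$, and write $z^u=z_1^{u_1}\cdots z_n^{u_n}$ for
$u\in\Z^n$.  A diagram $\alpha=(\alpha_1<\cdots<\alpha_n)$ has the
determinant
\[
  \Delta_\alpha=\det\bigl(z_j^{\alpha_i}\bigr)
  =\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma z^\alpha .
\]
Its \emph{Garsia-Haiman module} is $\CXY/\cI_\alpha$, where
\[
  \cI_\alpha=\{f\in\CXY: f(\partial_X,\partial_Y)\,\Delta_\alpha=0\}.
\]
We write $\ch$ for the bigraded character and $\cH$ for the Hilbert
series, with $t$ recording the degree in $X_n$ and $q$ the degree in
$Y_n$.

Let $\gamma=(m,k,p)$ consist of integers $m_i,k_i\ge 1$ and $p_i\ge 0$
for $i=1,2$.  The \emph{hollow} diagram with these parameters is the
union of the three integer intervals
\[
  [1-m_2-k_2-p_2,\ 1-m_2-k_2],\quad [1-m_2,\ m_1-1],\quad
  [m_1+k_1-1,\ m_1+k_1+p_1-1].
\]
It has $a=m_1+p_1$ positive cells and $b=m_2+p_2$ negative cells, so
$n=a+b+1$.  Denote its determinant by $\Delta_\gamma$ and its ideal by
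$\cI_\gamma$.  Our purpose is to give a short proof of the following
theorem of E.~Allen, M.~Cox and G.~Warrington.  (The cocharge diagram
$C_\gamma(U)$, its two statistics and the bipermanents are defined in
Section~\ref{sec:cocharge}.)

\begin{theorem}[{\cite[Theorem 1]{ACW}}]\label{T:main}
  The graded character of $\CXY/\cI_\gamma$ is
  \[
    \qbin{p_1+k_1}{p_1+1}_t\ \qbin{p_2+k_2}{p_2+1}_q\
    \sum_{\lambda\vdash n}\chi^\lambda\sum_{U\in SYT(\lambda)}
    t^{|X(C_\gamma(U))|}\,q^{|Y(C_\gamma(U))|}.
  \]
\end{theorem}

The same argument yields their basis and their generators for
$\cI_\gamma$.  Let $\cG$ be the ideal generated by the monomials
$x_jy_j$, the products of $a+1$ distinct $x_j$, and the products of
$b+1$ distinct $y_j$.

\begin{theorem}[{\cite[Section 8]{ACW}}]\label{T:basis}
  Let $\rho=((k_1-1)^{p_1+1})$ and $\theta=((k_2-1)^{p_2+1})$.
  \begin{enumerate}
  \item The products $h_\mu(X_n)\,h_\nu(Y_n)\,[T,C_\gamma(U)]_{\per}$
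    form a basis of $\CXY/\cI_\gamma$.  Here $\mu\subseteq\rho$ and
    $\nu\subseteq\theta$ are partitions, and $T,U$ are standard
    tableaux of the same shape with $n$ cells.
  \item $\cI_\gamma$ equals the ideal $\cJ_\gamma$ generated by $\cG$ and
    \begin{align*}
      &e_{p_1+2}(X_n),\ldots,e_{a}(X_n),
      &&h_{k_1}(X_n),\ldots,h_{k_1+p_1}(X_n),\\
      &e_{p_2+2}(Y_n),\ldots,e_{b}(Y_n),
      &&h_{k_2}(Y_n),\ldots,h_{k_2+p_2}(Y_n).
    \end{align*}
  \end{enumerate}
\end{theorem}

The hard step in \cite{ACW} is to show that the proposed basis gives
independent derivatives of $\Delta_\gamma$.  There this is done by
expanding the derivatives in bideterminants and straightening them.
We instead differentiate, all at once, the determinants of every
diagram with $a$ positive cells, $b$ negative cells and the cell $0$.
A widely spaced diagram has a single monomial among its derivatives,
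and every monomial outside $\cG$ arises in this way.  So the
derivatives span a space whose Hilbert series we know, and a count
shows that they are independent.  This removes the need for the
straightening law, the orders on bitableaux, the sign-reversing
involution and the domino tabloids of \cite{ACW}.  The proof uses only
Young's rule and textbook properties of Schur functions.  In
particular, it does not assume the $n!$ theorem for hooks.

Sections~\ref{sec:tableaux} and \ref{sec:cocharge} concern tableaux.
In Section~\ref{sec:G} we show that $\CXY/\cG$ is free over its
invariants.  Section~\ref{sec:V} contains the count, which reduces
both theorems to a question about symmetric operators.
Section~\ref{sec:sym} answers that question, and Section~\ref{sec:JI}
finishes the proofs.

Several ingredients come from earlier work.  The modules were
introduced by A.~Garsia and M.~Haiman \cite{GH}.  The ideal $\cG$ and
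the freeness of $\CXY/\cG$ appear in \cite[Section 5]{ACW}, which
builds on E.~Allen's bitableau bases \cite{Allen}.  For hook shapes,
R.~Adin, J.~Remmel and Y.~Roichman \cite{ARR} and M.~Gillespie
\cite{Gillespie} work with the same ring, using descent monomials and
higher Specht polynomials respectively.  Our proof of freeness
combines a leading term argument in the manner of A.~Garsia and
D.~Stanton \cite{GS} with the classical triangularity of Young
symmetrizers (cf.\ \cite{ATY}).  The idea that a symmetric degree
distribution forces a duality occurs in R.~Stanley's Gorenstein
criterion \cite{Stanley} and in the orbit harmonics of Garsia and
Haiman (see \cite[Section 2]{AG}).  Finally, the role of skew Schur
functions was discovered, for one set of variables, by F.~Bergeron,
A.~Garsia and G.~Tesler \cite{BGT}, and Schur operators on general
lattice determinants were studied by J.-C.~Aval and N.~Bergeron
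\cite{AB}.  The step that we have not found in the literature is the
argument of Section~\ref{sec:V}.

\begin{note}
  Sections~\ref{sec:tableaux}--\ref{sec:sym} depend only on two
  integers $a,b\ge0$ with $n=a+b+1$.  The convention $k_i=p_i=0$,
  which \cite{ACW} also permits, is treated in Remark~\ref{N:degenerate}.
\end{note}

\section{Tableaux}\label{sec:tableaux}

Tableaux are drawn in the French style and have $n$ cells.  Let
$\Theta$ be the set of pairs $(T,U)$ of standard tableaux of the same
shape.  For a standard tableau $U$, let $r_U(j)$ be the index of the
row containing $j$.  The word $r_U=(r_U(1),\ldots,r_U(n))$ determines
$U$.  We compare words lexicographically.

Call $j<n$ a \emph{descent} of $U$ if $r_U(j+1)>r_U(j)$.  Each $j<n$
is a descent of exactly one of $U$ and its transpose $U^t$.  Let
$K(U)\subseteq S_n$ be generated by the transpositions $(j,j+1)$ for
which $j$ is not a descent.  The orbits of $K(U)$ are intervals on
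which $r_U$ weakly decreases, so
\begin{equation}\label{E:runs}
  r_U\circ w\le r_U\qquad\text{for all } w\in K(U).
\end{equation}

In $\C[S_n]$, let $P(T)$ be the sum of the permutations that preserve
each row of $T$, and $N(T)$ the signed sum of those that preserve each
column.  For $(T,U)\in\Theta$, let $\sigma_{T,U}$ send each entry of
$U$ to the entry of $T$ in the same cell, and set
\[
  \xi_{T,U}=\sum_{w\in K(U)}P(T)\,\sigma_{T,U}\,w .
\]

\begin{lemma}\label{L:xi}
  The elements $\xi_{T,U}$, $(T,U)\in\Theta$, are linearly independent.
\end{lemma}

\begin{proof}
  We first observe that if $r:\{1,\ldots,n\}\to\Z_{\ge1}$ is injective
  on each column of a standard tableau $T'$, then $r\ge r_{T'}$.
  Indeed, suppose the two words first differ at $j$.  The entries
  below $j$ in its column are smaller than $j$, so $r$ takes the
  values $1,\ldots,r_{T'}(j)-1$ on them.  Hence $r(j)>r_{T'}(j)$.

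  Give $\C[S_n]$ the bilinear form for which the permutations are
  orthonormal.  We pair $\xi_{T,U}$ with
  \[
    \zeta_{T',U'}=N(T')\,\sigma_{T',U'}=\sigma_{T',U'}\,N(U'),
    \qquad (T',U')\in\Theta .
  \]
  The summand $\pi_w=P(T)\sigma_{T,U}w$ of $\xi_{T,U}$ is the sum of
  all permutations $\tau$ with $r_T\circ\tau=r_U\circ w$.  If $r_T$
  takes equal values at two entries of a column of $T'$, then left
  multiplication by their transposition fixes $\pi_w$ and negates
  $\zeta_{T',U'}$, so these two elements are orthogonal.  Right
  multiplication gives the same conclusion if $r_U\circ w$ takes equal
  values at two entries of a column of $U'$.  By the observation and
  \eqref{E:runs},
  \[
    (\pi_w,\zeta_{T',U'})\ne0\quad\Longrightarrow\quad
    r_T\ge r_{T'}\ \text{ and }\ r_U\ge r_U\circ w\ge r_{U'} .
  \]
  Thus the matrix of pairings $(\xi_{T,U},\zeta_{T',U'})$ is
  triangular.  On its diagonal, only the $w$ with $r_U\circ w=r_U$
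  contribute.  For each of these, $\pi_w=P(T)\sigma_{T,U}$ and the
  contribution is $(P(T),N(T))=1$.  So the diagonal entries are
  positive.
\end{proof}

\section{Cocharge Tableaux}\label{sec:cocharge}

Let
\[
  \cP=\{\beta\in\Z^n:\ \beta_1\le\cdots\le\beta_n,\ \beta_{b+1}=0\},
  \qquad \delta=(-b,\ldots,-1,0,1,\ldots,a).
\]
The strictly increasing vectors in $\cP$ are the $\delta+\beta$ with
$\beta\in\cP$.  We say that a polynomial of bidegree $(i,j)$ has
\emph{weight} $t^iq^j$, and we write $\wt(\beta)$ for the weight of
$z^\beta$.  For $\beta,\eta\in\cP$ we have $z^\beta
z^\eta=z^{\beta+\eta}$, so $\wt(\beta+\eta)=\wt(\beta)\wt(\eta)$.

For a standard tableau $U$, let $\eta=\eta(U)\in\cP$ be the vector for
which $\eta_{j+1}-\eta_j$ is $1$ if $j$ is a descent of $U$ and $0$
otherwise.  Its stabilizer in $S_n$ is $K(U)$, and
\begin{equation}\label{E:transpose}
  \eta(U)+\eta(U^t)=\delta .
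\end{equation}
The \emph{cocharge diagram} $C_\gamma(U)$ is obtained from $U$ by
replacing each entry $j$ with $\eta_j$.  Its positive entries sum to
$|X(C_\gamma(U))|$ and its negative entries to $-|Y(C_\gamma(U))|$.
The double sum in Theorem~\ref{T:main} is therefore
\[
  F=\sum_{U}\chi^{\sh(U)}\,\wt(\eta(U)).
\]
We will also use its value $F_1$ at the identity, and the generating
function $L$ of $\cP$:
\[
  F_1=\sum_{(T,U)\in\Theta}\wt(\eta(U)),\qquad
  L=\sum_{\beta\in\cP}\wt(\beta).
\]
Finally, let $\cB$ be the family of \emph{bipermanents}
\[
  B_{T,U}=[T,C_\gamma(U)]_{\per}=P(T)\,\sigma_{T,U}\,z^{\eta(U)},
  \qquad (T,U)\in\Theta .
\]

\begin{example}
  For $a=b=1$, the vectors $\eta(U)$ are $(0,0,0)$, $(0,0,1)$,
  $(-1,0,0)$ and $(-1,0,1)$.  We find
  $F=\chi^{(3)}+(t+q)\chi^{(2,1)}+tq\,\chi^{(1,1,1)}$ and
  \[
    \cB=\{6,\ 2x_3,\ 2x_2,\ y_1+y_2,\ y_1+y_3,\ y_1x_3\}.
  \]
\end{example}

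\section{The ideal $\cG$ and the ring $A$}\label{sec:G}

Set $A=\CXY/\cG$.  The monomials outside $\cG$ are the $z^u$ for which
$u$ has at most $a$ positive and at most $b$ negative entries.
Equivalently, $u$ is a rearrangement of some $\kappa\in\cP$.  Hence
$A=\bigoplus_{\kappa\in\cP}A_\kappa$, where $A_\kappa$ has the
$S_n$-orbit of $z^\kappa$ as a basis.  Let $m_\kappa$ be the sum of
the monomials in this orbit.  The $m_\kappa$ form a basis of the ring
of invariants $\Lambda=A^{S_n}$, so $\cH(\Lambda)=L$.

\begin{lemma}\label{L:chA}
  We have $\ch(A)=LF$, and hence $\cH(A)=LF_1$.
\end{lemma}

\begin{proof}
  Young's rule \cite[Theorem 2.11.2]{Sagan} says that $A_\kappa$ has
  character $\sum_W\chi^{\sh(W)}$, summed over the column-strict
  tableaux $W$ with entries $\kappa_1,\ldots,\kappa_n$.  Standardize
  $W$ by numbering its cells in increasing order of their entries,
  taking equal entries from left to right.  This is a bijection onto
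  the standard tableaux $U$ such that $\kappa_j<\kappa_{j+1}$ at every
  descent $j$; the inverse replaces $j$ with $\kappa_j$.  The
  condition on $U$ says that $\kappa=\eta(U)+\beta$ for some
  $\beta\in\cP$.  Now multiply by $\wt(\kappa)$ and sum over $\kappa$.
\end{proof}

\begin{theorem}\label{T:free}
  The ring $A$ is a free $\Lambda$-module with basis $\cB$.
\end{theorem}

\begin{proof}
  We must show that the products $m_\beta B_{T,U}$ form a basis of $A$
  over $\C$.  Their weights sum to $LF_1=\cH(A)$, so it suffices to
  prove that they are independent.

  Call $\sum_j u_j^2$ the \emph{size} of $z^u$.  Put $\eta=\eta(U)$
  and $\kappa=\beta+\eta$.  In $A$, the nonzero terms of $m_\beta
  z^\eta$ have the form $z^{u+\eta}$ with $u$ a rearrangement of
  $\beta$.  The size of $z^{u+\eta}$ is a constant plus $2\sum_j
  u_j\eta_j$.  If $\eta_i<\eta_j$ and $u_i>u_j$, then exchanging $u_i$
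  and $u_j$ increases this sum.  So the size is greatest exactly when
  $u$ is in the $K(U)$-orbit of $\beta$.  The corresponding terms add
  up to a positive multiple of $\sum_{w\in K(U)}wz^\kappa$.  Applying
  $P(T)\sigma_{T,U}$, which preserves sizes and commutes with
  multiplication by $m_\beta$, we get
  \begin{equation}\label{E:leading}
    m_\beta B_{T,U}=c\,\xi_{T,U}\,z^{\kappa}
    +(\text{terms of smaller size}),\qquad c>0 .
  \end{equation}

  It remains to see that the leading parts $\xi_{T,U}z^\kappa\in
  A_\kappa$ are independent.  We may fix $\kappa$, and then $(T,U)$
  determines $\beta$.  Since $\Stab(\kappa)\subseteq K(U)$, each
  $\xi_{T,U}$ that occurs is a linear combination of the sums over
  cosets $\sigma\Stab(\kappa)$.  The map $\xi\mapsto\xi z^\kappa$
  sends these coset sums to nonzero multiples of distinct monomials,
  so it is injective on their span.  Lemma~\ref{L:xi} completes the
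  proof.
\end{proof}

\section{The module $V$ and its alternants}\label{sec:V}

Let $V\subseteq\CXY$ be the span of the monomials outside $\cG$, so
that $\cH(V)=\cH(A)=LF_1$.  This space is closed under
differentiation, and it is killed by the operators coming from $\cG$.
It is therefore an $A$-module under
\[
  f\cdot v=f(\partial_X,\partial_Y)\,v ,
\]
and $\sigma(f\cdot v)=(\sigma f)\cdot(\sigma v)$ for $\sigma\in S_n$.
Let $E$ be the space of alternating polynomials in $V$.  It has the
basis $\{\Delta_{\delta+\beta}:\beta\in\cP\}$, and $\Lambda\cdot
E\subseteq E$.

\begin{theorem}\label{T:dual}
  The polynomials $B\cdot\Delta_{\delta+\beta}$, for $B\in\cB$ and
  $\beta\in\cP$, form a basis of $V$.
\end{theorem}

\begin{proof}
  Given $\kappa\in\cP$, choose an integer $d>\max_j|\kappa_j|$ and set
  $\alpha=d\delta+\kappa$, so that $\Delta_\alpha\in E$.  A term
  $\pm\prod_j z_j^{\alpha_{\tau(j)}}$ of $\Delta_\alpha$ is divisible
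  by $z^{d\delta}$ only if $\tau(j)\ge j$ for all $j>b+1$ and
  $\tau(j)\le j$ for all $j<b+1$.  This forces $\tau$ to be the
  identity.  Hence $z^{d\delta}\cdot\Delta_\alpha$ is a nonzero
  multiple of $z^\kappa$.

  The $A$-submodule generated by $E$ is stable under $S_n$ and
  contains every $z^\kappa$, so it is all of $V$.  Since
  $A=\sum_{B\in\cB}B\Lambda$ and $\Lambda\cdot E\subseteq E$, the
  polynomials in the statement span $V$.

  Now we count them.  By \eqref{E:transpose},
  $B_{T,U}\cdot\Delta_{\delta+\beta}$ lies in the component of $V$ of
  weight $\wt(\beta)\wt(\eta(U^t))$.  Transposition permutes $\Theta$,
  so these weights sum to $LF_1=\cH(V)$.  In each bidegree, then, the
  size of our spanning family equals the dimension.
\end{proof}

\begin{example}
  For $a=b=1$, $\kappa=(-1,0,1)$ and $d=2$, the first step of the
  proof reads
  $\partial_{y_1}^2\partial_{x_3}^2\,\Delta_{(-3,0,3)}=36\,y_1x_3$.
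\end{example}

\begin{corollary}\label{C:factor}
  Let $\alpha\in\delta+\cP$ and
  $\fa=\{f\in\Lambda:f\cdot\Delta_\alpha=0\}$.  Then
  $\CXY/\cI_\alpha=A/\fa A$.  This ring is a free $\Lambda/\fa$-module
  with basis $\cB$, and its graded character is $\cH(\Lambda/\fa)\,F$.
\end{corollary}

\begin{proof}
  Since $\Delta_\alpha\in V$, we have $\cG\subseteq\cI_\alpha$.  Write
  $f\in A$ as $\sum_{B\in\cB}Bf_B$ with $f_B\in\Lambda$.  Then
  \[
    f\cdot\Delta_\alpha=\sum_{B\in\cB}B\cdot(f_B\cdot\Delta_\alpha),
    \qquad f_B\cdot\Delta_\alpha\in E .
  \]
  By Theorem~\ref{T:dual}, this vanishes if and only if every $f_B$
  lies in $\fa$.  Together with Theorem~\ref{T:free}, this proves the
  first two claims.

  A permutation $\sigma$ acts $\Lambda$-linearly on $A$.  The diagonal
  entries $c_B$ of its matrix in the basis $\cB$ have bidegree
  $(0,0)$, so they are scalars.  Its graded trace on $A/\fa A$ is
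  therefore $\cH(\Lambda/\fa)\sum_B c_B\wt(B)$.  Likewise its graded
  trace on $A$ is $L\sum_B c_B\wt(B)$, so $\sum_B c_B\wt(B)=F(\sigma)$
  by Lemma~\ref{L:chA}.
\end{proof}

\section{Operations by Schur Polynomials}\label{sec:sym}

It remains to find $\fa$.  We use the following standard facts (see
\cite[Chapter I]{Macdonald} and \cite[Chapter 7]{EC2}).  Write
$s_\mu s_\lambda=\sum_\rho c^\rho_{\mu\lambda}s_\rho$.
\begin{enumerate}
\item[(S1)] Each monomial of $s_\mu$ involves at least $\ell(\mu)$
  distinct variables.  In $r\ge\ell(\mu)$ variables,
  $s_\mu\det(x_j^{r-i})=\det(x_j^{\mu_i+r-i})$.
\item[(S2)] The skew function $s_{\rho/\mu}=\sum_\lambda
  c^\rho_{\mu\lambda}s_\lambda$ is zero unless $\mu\subseteq\rho$.  It
  is unchanged when the diagram $\rho/\mu$ is rotated by $180^\circ$.
\item[(S3)] The difference $h_\mu-s_\mu$ is a linear combination of
  the $s_\lambda$ with $\lambda$ lexicographically greater than $\mu$.
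\item[(S4)] We have $s_\mu=\det(h_{\mu_i-i+j})=\det(e_{\mu^t_i-i+j})$,
  and $\sum_{i=0}^r(-1)^ie_ih_{r-i}=0$ for $r\ge1$.
\end{enumerate}

In this section, every pair of partitions $(\mu,\nu)$, $(\lambda,\pi)$
or $(\rho,\theta)$ has a first member of length at most $a$ and a
second member of length at most $b$.  Such pairs correspond
bijectively to the vectors
\[
  \beta=(-\nu_1,\ldots,-\nu_b,0,\mu_a,\ldots,\mu_1)\in\cP .
\]
For this $\beta$, write $\Delta_{\mu,\nu}=\Delta_{\delta+\beta}$ and
$s_{\mu,\nu}=s_\mu(X_n)s_\nu(Y_n)\in\Lambda$.

\begin{lemma}\label{L:bialt}
  In $A$ we have $s_{\mu,\nu}\,\Delta_\delta=\Delta_{\mu,\nu}$.  The
  $s_{\mu,\nu}$ form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
  The monomial $z^\delta=y_1^b\cdots y_b^1\,x_{b+2}^1\cdots x_n^a$
  already involves $a$ of the $x_j$ and $b$ of the $y_j$, so its
  product with any other variable lies in $\cG$.  Thus, in $A$,
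  \[
    s_{\mu,\nu}\,z^\delta
    =s_\mu(x_{b+2},\ldots,x_n)\,s_\nu(y_1,\ldots,y_b)\,z^\delta .
  \]
  By (S1), the right side and $z^{\delta+\beta}$ have the same
  antisymmetrization over $S_b\times S_1\times S_a$, and hence over
  $S_n$.  This proves the identity.  It follows that the $s_{\mu,\nu}$
  are independent, and their weights sum to $L=\cH(\Lambda)$.
\end{proof}

\begin{lemma}\label{L:skew}
  Fix $(\rho,\theta)$.  As $(\mu,\nu)$ varies, the derivatives
  $s_{\mu,\nu}\cdot\Delta_{\rho,\theta}$ satisfy exactly the same
  linear relations as the tensors $s_{\rho/\mu}\otimes s_{\theta/\nu}$.
\end{lemma}

\begin{proof}
  For $f\in A$ and $v\in V$, let $\langle f,v\rangle$ be the constant
  term of $f\cdot v$.  Distinct determinants $\Delta_{\lambda,\pi}$
  share no monomial, so they are orthogonal, and each pairs positively
  with itself.  Hence the linear map
  \[
    \Phi(v)=\sum_{(\lambda,\pi)}\langle\Delta_{\lambda,\pi},v\rangle\
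    s_\lambda\otimes s_\pi
  \]
  is injective on $E$.  By Lemma~\ref{L:bialt},
  \[
    \langle\Delta_{\lambda,\pi},\,s_{\mu,\nu}\cdot\Delta_{\rho,\theta}\rangle
    =\langle s_{\mu,\nu}\,s_{\lambda,\pi}\,\Delta_\delta,\,
      \Delta_{\rho,\theta}\rangle
    =c^\rho_{\mu\lambda}\,c^\theta_{\nu\pi}\,
      \langle\Delta_{\rho,\theta},\Delta_{\rho,\theta}\rangle .
  \]
  For the second equality, expand $s_{\mu,\nu}s_{\lambda,\pi}$ in
  Schur functions and use Lemma~\ref{L:bialt} again; the terms whose
  partitions are too long vanish in $A$ by (S1).  By (S2), $\Phi$
  therefore sends $s_{\mu,\nu}\cdot\Delta_{\rho,\theta}$ to
  $\langle\Delta_{\rho,\theta},\Delta_{\rho,\theta}\rangle\,
  s_{\rho/\mu}\otimes s_{\theta/\nu}$.
\end{proof}

\section{The ideals $\cJ_\gamma$ and $\cI_\gamma$}\label{sec:JI}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:basis}]
  The hollow diagram is obtained from $\delta$ by adding $k_1-1$ to
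  the last $p_1+1$ entries and subtracting $k_2-1$ from the first
  $p_2+1$.  So $\Delta_\gamma=\Delta_{\rho,\theta}$ for the rectangles
  $\rho$ and $\theta$ of Theorem~\ref{T:basis}.  For
  $\mu\subseteq\rho$, the rotation of $\rho/\mu$ is the diagram of a
  partition, and this partition determines $\mu$.  By (S2), these
  $s_{\rho/\mu}$ are distinct Schur functions, and all other
  $s_{\rho/\mu}$ are zero.  The same holds for $\theta$.
  Lemmas~\ref{L:bialt} and \ref{L:skew} now give
  \begin{equation}\label{E:ann}
    \fa=\operatorname{span}\{s_{\mu,\nu}:\
    \mu\not\subseteq\rho\ \text{ or }\ \nu\not\subseteq\theta\}.
  \end{equation}
  The remaining $s_{\mu,\nu}$ form a basis of $\Lambda/\fa$, so
  \[
    \cH(\Lambda/\fa)
    =\sum_{\mu\subseteq\rho}t^{|\mu|}\sum_{\nu\subseteq\theta}q^{|\nu|}
    =\qbin{p_1+k_1}{p_1+1}_t\ \qbin{p_2+k_2}{p_2+1}_q .
  \]
  Theorem~\ref{T:main} follows from Corollary~\ref{C:factor}.

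  By (S3), the products $h_\mu(X_n)h_\nu(Y_n)$ with $\mu\subseteq\rho$
  and $\nu\subseteq\theta$ are unitriangularly related to this basis
  of $\Lambda/\fa$.  So they also form a basis, and
  Corollary~\ref{C:factor} gives Theorem~\ref{T:basis}(1).

  For part (2), recall that $\cI_\gamma/\cG=\fa A$.  Since
  $e_r=s_{(1^r)}$ and $h_r=s_{(r)}$, equation \eqref{E:ann} shows that
  $\cJ_\gamma\subseteq\cI_\gamma$.  Conversely, $\cJ_\gamma$ contains
  $e_r(X_n)$ for every $r\ge p_1+2$, because $e_r(X_n)\in\cG$ for
  $r>a$.  By induction and the last identity in (S4), it then contains
  $h_r(X_n)$ for every $r\ge k_1$.  If $\mu\not\subseteq\rho$, then
  $\mu_1\ge k_1$ or $\mu^t_1\ge p_1+2$.  One of the two determinants
  for $s_\mu(X_n)$ in (S4) then has its whole first row in
  $\cJ_\gamma$, so $s_\mu(X_n)\in\cJ_\gamma$.  The same argument
  applies to $Y_n$, and \eqref{E:ann} gives
  $\cI_\gamma\subseteq\cJ_\gamma$.
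\end{proof}

\section{Some notes and applications}

Rectangles were used only in Section~\ref{sec:JI}.  Any diagram
$\alpha$ on the axes that contains the cell $0$ has
$\Delta_\alpha=\Delta_{\rho,\theta}$ for some pair $(\rho,\theta)$,
where $a$ and $b$ count its positive and negative cells.  Set
\[
  \Xi_\rho(t)=\sum_{j\ge0}t^j\,
  \dim\operatorname{span}\{s_{\rho/\mu}:|\mu|=j\}.
\]

\begin{corollary}\label{C:general}
  If $\Delta_\alpha=\Delta_{\rho,\theta}$, then
  $\ch(\CXY/\cI_\alpha)=\Xi_\rho(t)\,\Xi_\theta(q)\,F$.
\end{corollary}

\begin{proof}
  Lemmas~\ref{L:bialt} and \ref{L:skew} give
  $\cH(\Lambda/\fa)=\Xi_\rho(t)\,\Xi_\theta(q)$.  Apply
  Corollary~\ref{C:factor}.
\end{proof}

\begin{note}
  By a formula of J.~Stembridge \cite{Stembridge} (restated in
  \cite[Section 1]{ARR}), the Frobenius image of $F$ is the modified
  Macdonald polynomial $\tilde H_{(b+1,1^a)}(z;q,t)$.  Also, $\Xi_\rho$
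  is palindromic because $c^\rho_{\mu\lambda}=c^\rho_{\lambda\mu}$, so
  it is the Hilbert polynomial of the span of the $s_{\rho/\mu}$.
  Corollary~\ref{C:general} is thus an analogue, for two sets of
  variables, of the theorem of \cite{BGT}.  For hollow diagrams it
  gives \cite[Corollary 2]{ACW}, where the rectangles should be read
  as having widths $k_i-1$.
\end{note}

\begin{note}\label{N:degenerate}
  In \cite{ACW}, the values $k_1=p_1=0$ describe an arm with no
  detached cells.  In our notation this means $a=m_1-1$ and
  $\rho=\emptyset$, and the argument of Section~\ref{sec:JI} applies
  to this empty rectangle.  The first Gaussian coefficient is replaced
  by $1$, only $\mu=\emptyset$ occurs in the basis, and the symmetric
  generators in $X_n$ are $e_1(X_n),\ldots,e_a(X_n)$.  The case
  $k_2=p_2=0$ is the same with $Y_n$ in place of $X_n$.
\end{note}

\end{document}
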